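\documentclass{elsart}
\usepackage{amssymb, amsmath}

\newcommand{\symm}{\bigtriangleup}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\begin{frontmatter}

\title{Sharp girth bounds for bipartite digraphs and for digraphs without transitive triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Seymour and Spirkl: for every positive integer $k$, a bipartite digraph with $n$ vertices in each part and all out-degrees larger than $n/(k+1)$ has a directed cycle of length at most $2k$. More generally, we show that a digraph on $n$ vertices with minimum out-degree $\delta \geq 1$ and without transitive triangles has a directed cycle of length at most $n/\delta$. In particular, the Caccetta--H\"aggkvist conjecture holds for these digraphs. Both bounds are best possible.
\end{abstract}

\begin{keyword}
Directed cycle \sep Girth \sep Bipartite digraph \sep Caccetta--H\"aggkvist conjecture \sep Discrete tomography
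\end{keyword}
\end{frontmatter}

\section{Introduction}

A digraph in which all out-degrees are large must contain a short directed cycle. In 1978, Caccetta and H\"aggkvist \cite{ch} conjectured that with $n$ vertices and minimum out-degree $\delta$ there is always one of length at most $\lceil n/\delta \rceil$. Chv\'atal and Szemer\'edi \cite{cs} proved the bound $2n/(\delta+1)$, which has since been extended to non-uniform degrees \cite{abcgz} and to fractional packings of cycles \cite{bt}. Shen \cite{shen} proved the bound $\lceil n/\delta \rceil + 73$. Much of the remaining work deals with directed triangles, either in general digraphs \cite{hkn} or in digraphs with forbidden subgraphs \cite{grzesik, razborov}.

Directed cycles in bipartite digraphs also occur in discrete tomography. Two binary images define a bipartite digraph on their rows and columns, with one arc for each point at which the images differ. Changing the first image along a directed cycle preserves its row and column sums. If that image is uniquely determined by these sums, then the digraph has no directed cycles. Van Dalen \cite{vandalen} decomposed it in this case into paths, called staircases, and bounded its size by measuring how far the staircases move.

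Seymour and Spirkl \cite{ss} asked for the exact degree condition that forces a short directed cycle in a bipartite digraph. They conjectured an answer, which would follow from the Caccetta--H\"aggkvist conjecture, and verified it for five small cycle lengths and for all very large ones. Grzesik \cite{grzesik} considered the same question for digraphs without transitive triangles, a class that contains all bipartite digraphs.

In this paper we carry van Dalen's counting argument over from digraphs without cycles to digraphs without short cycles, and we use it to answer both questions for all cycle lengths.

\section{Notation and statement of the problems}\label{notation}

A \emph{digraph} $D$ has a finite non-empty vertex set $V$ and has no loops or parallel arcs. Two arcs in opposite directions are allowed. We write $x \to y$ if there is an arc from $x$ to $y$, and we let $[x \to y]$ be $1$ in that case and $0$ otherwise. We put $N(x) = \{y \in V : x \to y\}$ and call $|N(x)|$ the \emph{out-degree} of $x$.

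All paths and cycles are directed and have no repeated vertices. The \emph{girth} of $D$ is the smallest number of arcs in a cycle. It is finite if all out-degrees are positive. A \emph{transitive triangle} consists of three distinct vertices $x$, $y$, $z$ with $x \to y$, $y \to z$ and $x \to z$. A digraph is \emph{bipartite} if $V$ is the disjoint union of two parts such that every arc has one end in each part.

We will solve the following two problems.

\begin{prob}\label{problem1}
Let $k$ be a positive integer. Suppose $D$ is bipartite with $n$ vertices in each part, and every vertex has out-degree larger than $n/(k+1)$. Must $D$ have a cycle of length at most $2k$?
\end{prob}

Seymour and Spirkl \cite{ss} conjectured that the answer is yes. They proved this for $k = 1, 2, 3, 4, 6$ and for $k \geq 224\,539$. To our knowledge all other cases, starting with $k=5$, were open. In Section \ref{solution} we prove the conjecture for every $k$.

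\begin{prob}\label{problem2}
Suppose $D$ has $n$ vertices and no transitive triangles, and every vertex has out-degree at least $\delta \geq 1$. How large can the girth $g$ of $D$ be?
\end{prob}

Grzesik \cite{grzesik} formulated a conjecture for digraphs without a transitive tournament on $2^j+1$ vertices, and showed that it implies the Caccetta--H\"aggkvist conjecture. The case $j=1$ asks for the bound
\[
g \leq \frac{n}{\delta}.
\]
For $j = 1$ and $j=2$ he proved the instance of his conjecture that concerns directed triangles. In Section \ref{solution} we prove the case $j=1$ for all cycle lengths.

Our model is the proof of the quadratic bound on the symmetric difference in \cite[Section 5]{vandalen}. That proof has three ingredients. The rows and columns are ordered so that all staircases run in the same direction. The displacements along a staircase form a telescoping sum. Finally, $d$ staircases that meet in one row occupy different columns, so together they move a distance of at least $d^2$ in that row. (A related count for Eulerian digraphs appears in \cite{hmsy}.)

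Two things are missing in our situation. A digraph with cycles has no ordering in which all arcs run forwards, and unequal in- and out-degrees spoil the telescoping. We deal with the first point in Section \ref{orderings} and with the second in Section \ref{weights}. The resulting bound is too weak by a factor 2, which we recover in Section \ref{solution} by considering two arcs at once.

In Section \ref{unequal} we treat bipartite digraphs whose parts have different sizes and different degree conditions, and we return to binary images.

\section{Fractional orderings}\label{orderings}

The ordering of the rows and columns in \cite{vandalen} will be replaced by the following notion.

\begin{defn}
A function $\ell : V \times V \to \mathbb{R}$ is called a \emph{fractional ordering} of $V$ if for all $x, y, z \in V$, not necessarily distinct,
\begin{itemize}
\item $\ell(x,y) + \ell(y,x) = 1$, and
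\item $\ell(x,y) + \ell(y,z) + \ell(z,x) \geq 1$.
\end{itemize}
\end{defn}

In particular $\ell(x,x) = \frac{1}{2}$. We do not require $\ell$ to be non-negative. Given a fractional ordering, we write
\[
\sigma(x,y,z) = \ell(x,y) + \ell(y,z) + \ell(z,x) - 1.
\]
The two conditions imply that for all $x, y, z \in V$ we have
\begin{equation}\label{sigma}
\sigma(x,y,z) \geq 0 \qquad \text{and} \qquad \sigma(x,y,z) + \sigma(x,z,y) = 1.
\end{equation}

An ordinary ordering of $V$ gives an example: let $\ell(x,y)$ be $0$, $\frac12$ or $1$ according as $x<y$, $x=y$ or $x>y$. If $x<y$ and $z$ is a third vertex, then $\sigma(x,y,z)$ equals $1$ when $z$ lies between $x$ and $y$, and $0$ otherwise. In general we may think of $\sigma(x,y,z)$ as the extent to which a step from $x$ to $y$ passes over $z$.

A digraph without cycles has an ordering with $\ell = 0$ on all arcs. We now show that large girth gives almost the same.

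\begin{lem}\label{ordering}
Let $D$ be a digraph of finite girth $g$. Then there is a fractional ordering $\ell$ of $V$ such that
\[
\ell(x,y) \leq \frac{1}{g} \qquad \text{whenever } x \to y.
\]
\end{lem}

\begin{pf}
Give each arc of $D$ the cost $1/g$, and define the cost of a path or cycle as the sum of the costs of its arcs. Then every cycle has cost at least 1. We will treat the unordered pairs $\{x,y\}$ of distinct vertices one at a time. For each pair we add a new arc from $x$ to $y$ and a new arc from $y$ to $x$, in such a way that every cycle still has cost at least 1. In this proof, parallel arcs and negative costs are allowed.

Suppose $\{x,y\}$ is the next pair. Using the arcs present at this moment, let $p$ be the smallest cost of a path from $x$ to $y$, and let $q$ be the smallest cost of a path from $y$ to $x$. We take the value $+\infty$ if there is no such path. If both paths exist, then together they form a closed walk. The arcs of this walk, counted with multiplicity, can be partitioned into one or more cycles. Hence $p + q \geq 1$ in all cases, and we can choose a real number $t$ with
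\[
1 - q \leq t \leq p.
\]
Give the new arc from $x$ to $y$ the cost $\ell(x,y) = t$, and the new arc from $y$ to $x$ the cost $\ell(y,x) = 1-t$.

A cycle that uses the first new arc but not the second has cost at least $t + q \geq 1$. A cycle that uses the second but not the first has cost at least $1-t+p \geq 1$. A cycle that uses both consists of just these two arcs and has cost 1. So the required property is preserved.

When all pairs have been treated, put $\ell(x,x) = \frac{1}{2}$ for all $x$. The first condition of the definition holds by construction. For distinct $x$, $y$, $z$ the sum in the second condition is the cost of a cycle, so it is at least 1. If two of the three vertices coincide, the sum equals $\frac{3}{2}$. Hence $\ell$ is a fractional ordering.

Finally, let $x \to y$ be an arc of $D$. Together with the added arc from $y$ to $x$ it forms a cycle. Therefore $1/g + \ell(y,x) \geq 1$, that is, $\ell(x,y) \leq 1/g$. \hfill $\square$
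\end{pf}

\begin{rem}
The conditions defining a fractional ordering are those of the usual triangle relaxation of the linear ordering problem. Lemma \ref{ordering} is a form of the known relation between this relaxation and the one that has a constraint for every cycle; see for instance \cite{nv}.
\end{rem}

\section{Balanced weights}\label{weights}

Instead of decomposing $D$ into staircases, we will follow one step of a stationary random walk. For this we need suitable weights on the vertices.

Let $\mu$ be a probability distribution on $V$. We denote its support by $S$, and for $x \in V$ we write
\[
r(x) = \sum_{y \in N(x)} \mu(y)
\]
for the weighted out-degree of $x$.

\begin{defn}
The distribution $\mu$ is called \emph{balanced} if
\begin{itemize}
\item $r(x) > 0$ for all $x \in S$, and
\item for all $y \in V$ we have
\begin{equation}\label{load}
L(y) := \sum_{x \in S,\ x \to y} \frac{\mu(x)}{r(x)} \leq 1.
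\end{equation}
\end{itemize}
\end{defn}

It is important that (\ref{load}) is also required for vertices $y$ outside $S$. This is what will connect $\mu$ with the out-degrees in $D$.

\begin{lem}\label{balanced}
Let $D$ be a digraph in which all out-degrees are positive. Then $D$ has a balanced distribution.
\end{lem}

\begin{pf}
Fix $\varepsilon > 0$. For a probability distribution $\mu$ on $V$ and a vertex $y$, define
\[
L_\varepsilon(y) = \sum_{x:\ x \to y} \frac{\mu(x)}{r(x) + \varepsilon}, \qquad f(y) = \max\{0, L_\varepsilon(y) - 1\},
\]
and let $c = \sum_{y \in V} f(y)$. These quantities depend continuously on $\mu$. Changing the order of summation gives
\begin{equation}\label{average}
\sum_{y \in V} \mu(y) L_\varepsilon(y) = \sum_{x \in V} \mu(x) \frac{r(x)}{r(x) + \varepsilon} < 1.
\end{equation}

The map $\mu \mapsto (\mu + f)/(1+c)$ is a continuous map from the simplex of probability distributions on $V$ to itself. By Brouwer's theorem it has a fixed point $\mu_\varepsilon$, at which $f = c\mu_\varepsilon$. If $c > 0$, then $L_\varepsilon(y) > 1$ for every $y$ in the support of $\mu_\varepsilon$, which contradicts (\ref{average}). So $c=0$. Writing $r_\varepsilon$ for the weighted out-degrees with respect to $\mu_\varepsilon$, we obtain
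\begin{equation}\label{approx}
\sum_{x:\ x \to y} \frac{\mu_\varepsilon(x)}{r_\varepsilon(x) + \varepsilon} \leq 1 \qquad \text{for all } y \in V.
\end{equation}
Every vertex $x$ has an out-neighbour, so it occurs in one of these sums. Hence $\mu_\varepsilon(x) \leq r_\varepsilon(x) + \varepsilon$ for all $x$.

By compactness there is a sequence of values of $\varepsilon$ tending to 0 along which $\mu_\varepsilon$ converges to a probability distribution $\mu$. Then $\mu(x) \leq r(x)$ for all $x$, so $r$ is positive on the support $S$ of $\mu$. In (\ref{approx}) we drop the terms with $x \notin S$, which are non-negative, and pass to the limit in the remaining terms. This gives (\ref{load}). \hfill $\square$
\end{pf}

\begin{rem}
Condition (\ref{load}) says that $\nu = \mu$ maximises $\sum_{x \in S} \mu(x) \log \nu(N(x))$ over all probability distributions $\nu$. It is the optimality condition for log-optimal portfolios \cite[Chapter 16]{ct}. The map in the proof is of the kind used by Nash \cite{nash}. A different equilibrium weighting of the vertices was used by Fisher \cite{fisher} for a problem on tournaments.
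\end{rem}

From now on, let $\mu$ be balanced. We define its \emph{density} as
\[
\rho = \sum_{x \in S} \mu(x) r(x).
\]
A \emph{random arc} $(v,u)$ is obtained by choosing $v$ according to $\mu$, and then choosing $u \in N(v)$ with probability $\mu(u)/r(v)$.

We claim that $u$ also has distribution $\mu$. Indeed, the probability that $u = y$ equals $\mu(y)L(y)$, which is at most $\mu(y)$ by (\ref{load}). Both sides add up to 1 when we sum over $y$, so equality holds for every $y$.

The next lemma contains the two counting steps of \cite{vandalen} in the form in which we need them. Part (i) is the telescoping sum, and part (ii) is the quadratic contribution of the arcs that meet in one vertex.

\begin{lem}\label{counting}
Let $D$ be a digraph of finite girth $g$, and suppose that
\begin{itemize}
\item $\ell$ is a fractional ordering as in Lemma \ref{ordering},
\item $\mu$ is a balanced distribution with density $\rho$, and
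\item $(v,u)$ is a random arc and $z$ is a random vertex with distribution $\mu$, independent of $(v,u)$.
\end{itemize}
Then
\begin{itemize}
\item[(i)] $\Ex\, \sigma(v,u,z) \leq 1/g$,
\item[(ii)] $\Ex \big( [v \to z]\, \sigma(v,u,z) \big) = \rho/2$.
\end{itemize}
\end{lem}

\begin{pf}
Define the position of a vertex $x$ as $h(x) = \sum_{y \in V} \mu(y) \ell(x,y)$. Since $\sigma(v,u,z) = \ell(v,u) + \ell(u,z) - \ell(v,z)$, we have
\[
\Ex\, \sigma(v,u,z) = \Ex\, \ell(v,u) + \Ex\, h(u) - \Ex\, h(v).
\]
The last two terms cancel, because $u$ and $v$ have the same distribution. As $v \to u$, we always have $\ell(v,u) \leq 1/g$. This proves (i).

The expectation in (ii) equals
\[
\sum_{x \in S} \frac{\mu(x)}{r(x)} \sum_{y \in N(x)} \sum_{y' \in N(x)} \mu(y) \mu(y')\, \sigma(x,y,y').
\]
Interchanging $y$ and $y'$ and using (\ref{sigma}), we see that the inner double sum equals $\frac{1}{2} r(x)^2$. So the expectation is $\frac{1}{2} \sum_{x \in S} \mu(x) r(x) = \rho/2$. \hfill $\square$
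\end{pf}

\section{A sharp bound for digraphs without transitive triangles}\label{solution}

As $\sigma$ is non-negative, Lemma \ref{counting} gives $\rho \leq 2/g$ for every digraph. We will first show that the factor 2 disappears if there are no transitive triangles. After that we bound $\rho$ from below in terms of the out-degrees.

\begin{lem}\label{density}
Let $D$ be a digraph such that
\begin{itemize}
\item $D$ has finite girth $g$, and
\item $D$ has no transitive triangles.
\end{itemize}
Then every balanced distribution has density $\rho \leq 1/g$.
\end{lem}

\begin{pf}
Let $\ell$ be a fractional ordering as in Lemma \ref{ordering}. Take two independent random arcs $(v,u)$ and $(v',u')$, and put
\[
Q = \ell(v,u) + \ell(u,v') + \ell(v',u') + \ell(u',v) - 1.
\]
The quadrilateral $v, u, v', u'$ can be cut into two triangles along either of its diagonals. Since $\ell(v,v') + \ell(v',v) = 1$ and $\ell(u,u') + \ell(u',u) = 1$, this gives the two identities
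\begin{eqnarray}
Q &=& \sigma(v,u,v') + \sigma(v',u',v), \label{tails} \\
Q &=& \sigma(v,u,u') + \sigma(v',u',u). \label{heads}
\end{eqnarray}
They are also valid when some of the four vertices coincide. By (\ref{tails}) and Lemma \ref{counting}(i) we have
\[
\Ex\, Q \leq \frac{2}{g}.
\]

Now define
\begin{eqnarray*}
X &=& [v \to v']\, \sigma(v,u,v') + [v' \to v]\, \sigma(v',u',v), \\
Y &=& [v \to u']\, \sigma(v,u,u') + [v' \to u]\, \sigma(v',u',u).
\end{eqnarray*}
Because $\sigma$ is non-negative, (\ref{tails}) gives $0 \leq X \leq Q$ and (\ref{heads}) gives $0 \leq Y \leq Q$.

Suppose that $X$ and $Y$ are both positive. From $X > 0$ it follows that there is an arc between $v$ and $v'$. From $Y > 0$ it follows that $v$ and $v'$ have a common out-neighbour, namely $u'$ or $u$. As there are no loops, $v$, $v'$ and this out-neighbour are distinct. They form a transitive triangle, which is a contradiction. So at least one of $X$ and $Y$ is zero, and we always have
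\[
X + Y \leq Q.
\]

Each of $v'$ and $u'$ has distribution $\mu$ and is independent of $(v,u)$. Likewise, each of $v$ and $u$ has distribution $\mu$ and is independent of $(v',u')$. So Lemma \ref{counting}(ii) applies to all four terms of $X+Y$, and each has expectation $\rho/2$. Therefore
\[
2 \rho = \Ex (X+Y) \leq \Ex\, Q \leq \frac{2}{g}.
\] \hfill $\square$
\end{pf}

\begin{thm}\label{main}
Let $D$ be a digraph on $n$ vertices such that
\begin{itemize}
\item every vertex has out-degree at least $\delta \geq 1$, and
\item $D$ has no transitive triangles.
\end{itemize}
Then the girth $g$ of $D$ satisfies
\[
g \leq \frac{n}{\delta}.
\]
\end{thm}

\begin{pf}
Let $\mu$ be a balanced distribution, which exists by Lemma \ref{balanced}. Summing (\ref{load}) over all $y \in V$, we find
\[
n \geq \sum_{y \in V} L(y) = \sum_{x \in S} |N(x)| \frac{\mu(x)}{r(x)} \geq \delta \sum_{x \in S} \frac{\mu(x)}{r(x)}.
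\]
The Cauchy--Schwarz inequality and Lemma \ref{density} now give
\[
1 = \left( \sum_{x \in S} \mu(x) \right)^2 \leq \left( \sum_{x \in S} \mu(x) r(x) \right) \left( \sum_{x \in S} \frac{\mu(x)}{r(x)} \right) \leq \frac{1}{g} \cdot \frac{n}{\delta}.
\] \hfill $\square$
\end{pf}

In particular, the Caccetta--H\"aggkvist conjecture holds for digraphs without transitive triangles. We also obtain the answer to Problem \ref{problem1}.

\begin{cor}\label{ssconj}
Let $k$ be a positive integer, and let $D$ be a bipartite digraph with $n$ vertices in each part in which every vertex has out-degree larger than $n/(k+1)$. Then $D$ has a cycle of length at most $2k$.
\end{cor}

\begin{pf}
The digraph $D$ has $2n$ vertices and no transitive triangles, and its minimum out-degree $\delta$ is larger than $n/(k+1)$. By Theorem \ref{main} we have $g \leq 2n/\delta < 2k+2$. All cycles of a bipartite digraph have even length, so $g \leq 2k$. \hfill $\square$
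\end{pf}

The following standard construction shows that neither result can be improved.

\begin{exmp}\label{example} \end{exmp} Let $g \geq 2$, and let $V_1, \ldots, V_g$ be disjoint sets of at least $\delta$ vertices each. Draw all arcs from $V_i$ to $V_{i+1}$, where the indices are taken modulo $g$. This digraph has girth $g$ and all its out-degrees are at least $\delta$. It has no transitive triangles, since $i+2 \not\equiv i+1$ modulo $g$.

For any $n \geq 2\delta$ we can take $g = \lfloor n/\delta \rfloor$ and let the sizes of the sets add up to $n$. Together with Theorem \ref{main}, this shows that the answer to Problem \ref{problem2} is exactly
\[
\left\lfloor \frac{n}{\delta} \right\rfloor.
\]
(For $n < 2\delta$ the theorem shows that there are no such digraphs.)

If $g = 2k+2$ and all sets have size $\delta$, then the digraph is bipartite with $n = (k+1)\delta$ vertices in each part. All its out-degrees equal $n/(k+1)$, and it has no cycle of length at most $2k$. So the strict inequality in Corollary \ref{ssconj} is needed.

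\begin{rem}
Theorem \ref{main} is false without the assumption on transitive triangles. For $\delta \geq 2$ and $n = (g-1)\delta + 1$, the digraph on $\mathbb{Z}/n\mathbb{Z}$ with $N(x) = \{x+1, \ldots, x+\delta\}$ has girth $g > n/\delta$. Our argument does not prove the Caccetta--H\"aggkvist conjecture for general digraphs.
\end{rem}

\section{Generalisation to unequal parts and degrees}\label{unequal}

Corollary \ref{ssconj} treats the two parts of the digraph in the same way. Suppose now that the parts $A$ and $B$ have arbitrary sizes, that the out-degrees in $A$ are at least $\beta |B|$, and that the out-degrees in $B$ are at least $\alpha |A|$, where $\alpha, \beta > 0$.

Seymour and Spirkl \cite{ss} showed for $k \leq 4$ that $\alpha + \beta > 2/(k+1)$ forces a cycle of length at most $2k$. We prove this for all $k$. They also conjectured that $k\alpha + \beta > 1$ is enough. That stronger conjecture implies the Caccetta--H\"aggkvist conjecture. Our result settles it for $\alpha = \beta$, but not in general.

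\begin{thm}\label{unbalanced}
Let $\alpha, \beta > 0$, and let $D$ be a bipartite digraph with non-empty parts $A$ and $B$ such that
\begin{itemize}
\item every vertex of $A$ has out-degree at least $\beta |B|$, and
\item every vertex of $B$ has out-degree at least $\alpha |A|$.
\end{itemize}
Then the girth $g$ of $D$ satisfies
\[
g \leq \frac{4}{\alpha + \beta}.
\]
In particular, if $k$ is a positive integer with $\alpha + \beta > 2/(k+1)$, then $D$ has a cycle of length at most $2k$.
\end{thm}

\begin{pf}
Let $\mu$ be a balanced distribution and let $(v,u)$ be a random arc. We have $v \in A$ if and only if $u \in B$. Both vertices have distribution $\mu$, so $\mu(A) = \mu(B) = \frac{1}{2}$.

Summing (\ref{load}) over $y \in B$ only, we find
\[
|B| \geq \sum_{x \in S \cap A} |N(x)| \frac{\mu(x)}{r(x)} \geq \beta |B| \sum_{x \in S \cap A} \frac{\mu(x)}{r(x)}.
\]
Hence the Cauchy--Schwarz inequality gives
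\[
\frac{1}{4} = \mu(A)^2 \leq \frac{1}{\beta} \sum_{x \in S \cap A} \mu(x) r(x).
\]
So the vertices of $A$ contribute at least $\beta/4$ to the density $\rho$. In the same way, the vertices of $B$ contribute at least $\alpha/4$. By Lemma \ref{density},
\[
\frac{\alpha + \beta}{4} \leq \rho \leq \frac{1}{g}.
\]
The last statement follows because $g$ is even. \hfill $\square$
\end{pf}

For binary images, Theorem \ref{unbalanced} says that a large difference between two images contains a small part along which the first image can be changed without affecting its row and column sums. No relation between the row and column sums of the two images is assumed.

\begin{cor}
Let $\alpha, \beta > 0$, and let $F_1$ and $F_2$ be subsets of the grid $\{1, \ldots, m\} \times \{1, \ldots, n\}$ such that
\begin{itemize}
\item each of the $m$ rows contains at least $\beta n$ points of $F_1 \backslash F_2$, and
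\item each of the $n$ columns contains at least $\alpha m$ points of $F_2 \backslash F_1$.
\end{itemize}
Then there is a set $F_3 \neq F_1$ with the same row and column sums as $F_1$ such that $F_1 \symm F_3 \subset F_1 \symm F_2$ and
\[
|F_1 \symm F_3| \leq \frac{4}{\alpha + \beta}.
\]
\end{cor}

\begin{pf}
Let $A$ be the set of rows and $B$ the set of columns. Draw an arc from row $i$ to column $j$ if $(i,j) \in F_1 \backslash F_2$, and an arc from column $j$ to row $i$ if $(i,j) \in F_2 \backslash F_1$. By Theorem \ref{unbalanced} this digraph has a cycle of length at most $4/(\alpha+\beta)$. Let $C$ be the set of points corresponding to its arcs. A row or column that meets $C$ contains exactly two points of $C$, of which exactly one lies in $F_1$. So $F_3 = F_1 \symm C$ has the required properties. \hfill $\square$
\end{pf}

\begin{thebibliography}{99}

\bibitem{abcgz} R. Aharoni, E. Berger, M. Chudnovsky, H. Guo, S. Zerbib, Non-uniform degrees and rainbow versions of the Caccetta--H\"aggkvist conjecture, arXiv:2110.11183.

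\bibitem{bt} The Bermond--Thomassen conjecture for sufficiently large $k$, preprint, arXiv:2612.36586 (2026).

\bibitem{ch} L. Caccetta, R. H\"aggkvist, On minimal digraphs with given girth, \emph{Congr. Numer.} 21 (1978) 181--187.

\bibitem{cs} V. Chv\'atal, E. Szemer\'edi, Short cycles in directed graphs, \emph{J. Combin. Theory Ser. B} 35 (1983) 323--327.

\bibitem{ct} T.M. Cover, J.A. Thomas, \emph{Elements of Information Theory}, second edition, Wiley, 2006.

\bibitem{vandalen} B. van Dalen, Stability results for uniquely determined sets from two directions in discrete tomography, arXiv:0804.0316 (2008).

\bibitem{fisher} D.C. Fisher, Squaring a tournament: a proof of Dean's conjecture, \emph{J. Graph Theory} 23 (1996) 43--48.

\bibitem{grzesik} A. Grzesik, On the Caccetta--H\"aggkvist conjecture with a forbidden transitive tournament, \emph{Electron. J. Combin.} 24(2) (2017) P2.19.

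\bibitem{hkn} J. Hladk\'y, D. Kr\'al', S. Norin, Counting flags in triangle-free digraphs, \emph{Combinatorica} 37 (2017) 49--76.

\bibitem{hmsy} H. Huang, J. Ma, A. Shapira, B. Sudakov, R. Yuster, Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs, \emph{Combin. Probab. Comput.} 22 (2013) 859--873.

\bibitem{nash} J. Nash, Non-cooperative games, \emph{Ann. of Math.} 54 (1951) 286--295.

\bibitem{nv} A. Newman, S. Vempala, Fences are futile: on relaxations for the linear ordering problem, in: \emph{Integer Programming and Combinatorial Optimization}, Lecture Notes in Comput. Sci. 2081, Springer, 2001, 333--347.

\bibitem{razborov} A.A. Razborov, On the Caccetta--H\"aggkvist conjecture with forbidden subgraphs, \emph{J. Graph Theory} 74 (2013) 236--248.

\bibitem{ss} P. Seymour, S. Spirkl, Short directed cycles in bipartite digraphs, \emph{Combinatorica} 40 (2020) 575--599.

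\bibitem{shen} J. Shen, On the Caccetta--H\"aggkvist conjecture, \emph{Graphs Combin.} 18 (2002) 645--654.

\end{thebibliography}

\end{document}
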